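\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\diag}{\operatorname{diag}}

\title{A short proof of exact boundary controllability\\ for a multilayer Rao-Nakra sandwich beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\"Ozer and Hansen proved that the multilayer Rao-Nakra sandwich beam with small shear damping is exactly controllable from one end, in every time larger than the characteristic time, under hinged, clamped or mixed boundary conditions. We give a short, self-contained proof of this theorem and of the accompanying observability estimates, in the same spaces. When the slope of the beam is taken as an unknown, the model becomes one vector wave equation with a zero-mean constraint. A single multiplier that respects this constraint then applies to the coupled system under all three sets of boundary conditions. No controllability result for the Rayleigh beam or the wave equation is assumed, and no spectral asymptotics or nonharmonic Fourier series are needed.
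\end{abstract}

\section{Introduction}

The Rao-Nakra model \cite{RN} describes two stiff plates bonded by a compliant core. Its multilayer version, due to Hansen \cite{Han}, has $n+1$ stiff layers, indexed $1,3,\dots,2n+1$, separated by $n$ compliant layers, indexed $2,4,\dots,2n$. On $\Omega=(0,L)$, the transverse displacement $w$ and the vector $y\in\R^{n+1}$ of longitudinal displacements satisfy
\begin{equation}\label{main}
\left\{\begin{array}{l}
m\ddot w-\alpha\ddot w''+Kw''''-N^{\rm T}\mathbf h_E(\mathbf G_E\psi+\tilde{\mathbf G}_E\dot\psi)'=0,\\[2pt]
\mathbf h_{\mc O}\mathbf p_{\mc O}\ddot y-\mathbf h_{\mc O}\mathbf E_{\mc O}y''+\mathbf B^{\rm T}(\mathbf G_E\psi+\tilde{\mathbf G}_E\dot\psi)=0,\\[2pt]
\psi=Nw'+\mathbf h_E^{-1}\mathbf By .
\end{array}\right.
\end{equation}
Dots are $t$-derivatives and primes are $x$-derivatives. The constants $m,\alpha,K$ are positive. The diagonal matrices $\mathbf h_{\mc O},\mathbf p_{\mc O},\mathbf E_{\mc O}$ list the thicknesses $h_i>0$, densities $\rho_i>0$ and Young's moduli $E_i>0$ of the stiff layers. The diagonal matrices $\mathbf h_E,\mathbf G_E,\tilde{\mathbf G}_E$ list the thicknesses $h_i>0$, shear moduli $G_i\ge0$ and damping coefficients $\tilde G_i\geq0$ of the compliant layers. Finally, $(\mathbf By)_j=y_{j+1}-y_j$ and $N_j=1+(h_{2j-1}+h_{2j+1})/(2h_{2j})$, although the form of $\mathbf B$ and $N$ will not matter.

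We always impose $w(0,t)=w(L,t)=0$. A control $f(t)=(M(t),\mathbf g(t))\in\R^{n+2}$ enters through hinged-Neumann, clamped-Dirichlet or mixed-mixed conditions:
\begin{equation}\label{bc}
\begin{array}{lll}
(w'',y')(0,t)=0,\quad&(w'',y')(L,t)=f(t)\qquad&\text{(h-N)},\\
(w',y)(0,t)=0,&(w',y)(L,t)=f(t)&\text{(c-D)},\\
(w',y)(0,t)=0,&(w'',y')(L,t)=f(t)&\text{(m-m)}.
\end{array}
\end{equation}

\subsection{Background}
For three layers, Rajaram \cite{Raj} obtained exact controllability by multipliers, for large time and small coupling. Hansen and Rajaram \cite{HR} used the moment method, with distinct wave speeds and restrictions on the coupling. \"Ozer and Hansen \cite{OH} removed the conditions on $\mathbf G_E$ and on the speeds, and reached the characteristic time for any number of layers.

The proof in \cite{OH} starts from observability of the decoupled system, which rests on a separate study of the Rayleigh beam \cite{OH11}. The coupling is absorbed at high frequencies. The low frequencies are recovered by a Haraux-type theorem from \cite{KL} and a uniqueness lemma for eigenfunctions. Each set of boundary conditions is handled at its own level of regularity. Related work treats boundary stabilization \cite{OH13} and a three-layer model with dynamic boundary conditions \cite{Bau}. We know of no other proof of the theorem of \cite{OH}.

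\subsection{Main results}
All function spaces are real and are taken over $\Omega$. Put
\begin{gather*}
H^1_\dag=\{v\in H^1:v(0)=0\},\qquad H^2_\#=\{z\in H^2\cap H^1_0:z'(0)=0\},\\
\mathrm M_0=\operatorname{span}\{e^{\pm x\sqrt{m/\alpha}}\},\qquad
\mathrm M_\#=\operatorname{span}\{\sinh((x-L)\sqrt{m/\alpha})\}.
\end{gather*}
The state $(w,y,\dot w,\dot y)$ will lie in
\[
\mc C=\begin{cases}
(H^2\cap H^1_0)\times(H^1/\R)^{n+1}\times H^1_0\times(L^2/\R)^{n+1}&\text{(h-N)},\\
H^1_0\times(L^2)^{n+1}\times(L^2/\mathrm M_0)\times(H^{-1})^{n+1}&\text{(c-D)},\\
H^2_\#\times(H^1_\dag)^{n+1}\times H^1_0\times(L^2)^{n+1}&\text{(m-m)}.
\end{cases}
\]
Solutions are defined by transposition, as in \cite{OH}; see Definition \ref{def}. The characteristic time is
\begin{equation}\label{tau}
\tau=2L\Big[\min_{i=1,3,\dots,2n+1}\Big(\sqrt{K/\alpha},\ \sqrt{E_i/\rho_i}\Big)\Big]^{-1}.
\end{equation}

\begin{prop}\label{wp}
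For $T>0$, $f\in L^2(0,T;\R^{n+2})$ and initial data in $\mc C$, the problem \eqref{main}--\eqref{bc} has a unique solution in $C([0,T];\mc C)$. It depends continuously on $f$ and on the data.
\end{prop}

\begin{thm}\label{control}
Let $T>\tau$. There is $\delta>0$ such that, if $\|\tilde{\mathbf G}_E\|<\delta$, every state in $\mc C$ can be steered to every other state in $\mc C$, and in particular to rest, in time $T$ by a control $f\in L^2(0,T;\R^{n+2})$.
\end{thm}

Write $(z,v)$ in place of $(w,y)$ when $f=0$. Let $H^1_\perp$ be the functions in $H^1$ with mean zero, and let
\[
H^2_\perp=\{v\in H^2\cap H^1_\perp:v'(0)=v'(L)=0\},\qquad
H^3_*=\{z\in H^3\cap H^1_0:z''(0)=z''(L)=0\}.
\]
The observed states $(z,v,\dot z,\dot v)$ will lie in
\[
\mc Z=\begin{cases}
H^3_*\times(H^2_\perp)^{n+1}\times(H^2\cap H^1_0)\times(H^1_\perp)^{n+1}&\text{(h-N)},\\
H^2_0\times(H^1_0)^{n+1}\times H^1_0\times(L^2)^{n+1}&\text{(c-D)},\\
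H^1_0\times(L^2)^{n+1}\times(L^2/\mathrm M_\#)\times((H^1_\dag)')^{n+1}&\text{(m-m)}.
\end{cases}
\]

\begin{thm}\label{obs}
Let $T>\tau$ and let $\|\tilde{\mathbf G}_E\|$ be small enough. Then
\[
\|(z,v,\dot z,\dot v)(0)\|_{\mc Z}^2\asymp\begin{cases}
\int_0^T\big(|z'''(L,t)|^2+|v''(L,t)|^2\big)\,dt&\text{\rm(h-N)},\\[2pt]
\int_0^T\big(|z''(L,t)|^2+|v'(L,t)|^2\big)\,dt&\text{\rm(c-D)},\\[2pt]
\int_0^T\big(|z'(L,t)|^2+|v(L,t)|^2\big)\,dt&\text{\rm(m-m)}.
\end{cases}
\]
\end{thm}

Here $\asymp$ means that each side is at most a constant times the other, and the traces are defined by continuous extension from regular data. These three statements are the main results of \cite{OH}.

\begin{rmk}
The arXiv version of \cite{OH} prints $\sqrt{\rho_i/E_i}$ in \eqref{tau}. This is a misprint for the wave speed $\sqrt{E_i/\rho_i}$. For $\mathbf G_E=\tilde{\mathbf G}_E=0$, $K=\alpha$ and $\rho_i=4E_i$, the printed formula gives $2L$, whereas the uncoupled longitudinal waves have speed $1/2$ and cannot be controlled in time less than $4L$.
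\end{rmk}

Our proof uses the unknown $u=(z',v)$. In this variable the conditions \eqref{bc} are Dirichlet or Neumann conditions for a vector wave equation, and $z(0)=z(L)=0$ says that the first component of $u$ has mean zero. The usual multiplier $xu'$ violates this constraint, and so brings in the shear force at $x=L$, which is not observed. We replace it by
\[
\Lambda u=xu'-\frac{2x}{L}\,u(L).
\]
This satisfies the constraint, and the factor $x$ in the correction keeps $u'(0)$ out of the computation. One identity then gives both hidden regularity and observability up to compact terms, for the coupled system and all three boundary conditions. The same multiplier, with $u/2$ added, removes the compact terms.

The remaining ideas come from earlier work, although we prove everything we use beyond basic functional analysis and semigroup theory \cite{Pazy}. The multiplier $xu'$ and the duality argument are classical \cite{Lions,Kom}. The compactness-uniqueness method goes back to \cite{RT,BLR} and is put in abstract form in \cite{DO}; our dimension count follows Rosier \cite{Ros}. Lemma \ref{unique} is the uniqueness lemma of \cite{OH}, and the Pohozaev-type multiplier in its proof is the average of the two complex multipliers used there. Treating the damping as a perturbation also follows \cite{OH}. The quotient spaces were identified in \cite{LT,OH11}.

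Section \ref{s2} sets up the equation for $u$, and Section \ref{s3} identifies the function spaces. Section \ref{s4} contains the core of the argument and proves Theorem \ref{obs}. Section \ref{s5} deduces Proposition \ref{wp} and Theorem \ref{control}.

\section{Semigroup formulation}\label{s2}

Integrals without limits are over $\Omega$. For $u=(u_0,\dots,u_{n+1})\in(L^2)^{n+2}$ let $Ju(x)=\int_0^xu_0$. Define
\begin{align*}
H&=\{u\in(L^2)^{n+2}:\textstyle\int u=0\},&V&=H\cap(H^1)^{n+2}&&\text{(h-N)},\\
H&=\{u\in(L^2)^{n+2}:\textstyle\int u_0=0\},&V&=H\cap(H^1_0)^{n+2}&&\text{(c-D)},\\
H&=\{u\in(L^2)^{n+2}:\textstyle\int u_0=0\},&V&=H\cap(H^1_\dag)^{n+2}&&\text{(m-m)}.
\end{align*}
We identify $(z,v)$, where $z\in H^1_0$, with $u=(z',v)$, so that $z=Ju$. With the block matrix $Q=[\,N\ \ \mathbf h_E^{-1}\mathbf B\,]$, set
\[
R=\diag(\alpha,\mathbf h_{\mc O}\mathbf p_{\mc O}),\quad S=\diag(K,\mathbf h_{\mc O}\mathbf E_{\mc O}),\quad
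P=Q^{\rm T}\mathbf h_E\mathbf G_EQ,\quad D=Q^{\rm T}\mathbf h_E\tilde{\mathbf G}_EQ,
\]
and
\[
c(u,\varphi)=\int (Ru\cdot\varphi+m\,Ju\,J\varphi),\quad
a(u,\varphi)=\int (Su'\cdot\varphi'+Pu\cdot\varphi),\quad
d(u,\varphi)=\int Du\cdot\varphi .
\]
We give $H$ the inner product $c$ and $V$ the inner product $a$. Since $P\ge0$, Poincar\'e's inequality shows that the resulting norms are equivalent to those of $L^2$ and $H^1$. Note that $\tau=2L\max_j\sqrt{R_{jj}/S_{jj}}$.

Let $(w,y)$ be a smooth solution of \eqref{main} with $w(0,t)=w(L,t)=0$, and put $U=(w',y)$. For $\varphi\in H$, multiply the first equation by $J\varphi$, which vanishes at both ends, and the second by $(\varphi_1,\dots,\varphi_{n+1})$. One integration by parts gives
\begin{equation}\label{weak}
c(\ddot U,\varphi)+d(\dot U,\varphi)=\int(SU''-PU)\cdot\varphi\qquad(\varphi\in H).
\end{equation}
In case (h-N), adding a function of $t$ to $y$ does not affect \eqref{weak}. We therefore represent classes modulo $\R$ by functions with mean zero.

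Let $A$ be the positive self-adjoint operator in $H$ associated with the form $a$ on $V$. It has a bounded inverse. Call an endpoint \emph{free} if $V$ imposes no condition there.

\begin{Lem}\label{dom}
$\Dom A=\{u\in V\cap(H^2)^{n+2}:u'=0\text{ at the free endpoints}\}$. For $u\in\Dom A$,
\begin{equation}\label{A}
c(Au,\varphi)=\int(-Su''+Pu)\cdot\varphi\quad(\varphi\in H),\qquad Su'\cdot u=0\ \text{ at }x=0,L.
\end{equation}
\end{Lem}

\begin{proof}
An element $u\in V$ lies in $\Dom A$ exactly when there is $g\in(L^2)^{n+2}$ with $\int Su'\cdot\varphi'=\int g\cdot\varphi$ for all $\varphi\in V$. Test functions with mean zero then show that $Su''+g$ is constant, so $u\in(H^2)^{n+2}$. For such $u$,
\[
a(u,\varphi)=\int(-Su''+Pu)\cdot\varphi+[Su'\cdot\varphi]_0^L .
\]
The last term is bounded by a multiple of $\|\varphi\|_{L^2}$ on $V$ exactly when $u'=0$ at the free endpoints, and then it vanishes. Since $V$ is dense in $H$, \eqref{A} follows.
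\end{proof}

By the open mapping theorem, the graph norm of $A$ is equivalent to the $H^2$ norm. Define the bounded operator $\hat D$ on $H$ by $c(\hat Du,\varphi)=d(u,\varphi)$. By \eqref{weak} and Lemma \ref{dom}, the problem \eqref{main}--\eqref{bc} with $f=0$ is
\begin{equation}\label{hom}
\ddot u+\hat D\dot u+Au=0.
\end{equation}
No equation is lost in case (h-N), because every term of the equation for $v$ has mean zero.

On the energy space $\mc H=V\times H$ put
\[
\mc A_D(u,\tilde u)=(\tilde u,-Au-\hat D\tilde u),\qquad\Dom\mc A_D=\Dom A\times V .
\]
The operator $\mc A_0$ is skew-adjoint and generates a unitary group. Its bounded perturbation $\mc A_D$ generates a $C_0$-group. Data in $\Dom A\times V$ give solutions that are \emph{regular}, meaning that $u$ is $C^2$ in time with values in $H$, $C^1$ with values in $V$, and continuous with values in $\Dom A$.

Through Section \ref{s4}, $D$ may be any symmetric matrix, so the results also apply to the adjoint equation, in which $D$ is replaced by $-D$. Constants $C$ may depend on $T$, on the undamped system and on an upper bound for $\|D\|$.

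\section{Characterization of the space $\mc H_{-1}$}\label{s3}

Let $V'$ be the dual of $V$ with pivot space $(H,c)$, so that $\|g\|_{V'}=\|A^{-1}g\|_V$ for $g\in H$. We also write $c$ for the pairing of $V'$ with $V$. Put $\mc H_{-1}=H\times V'$. Since $\mc A_D^{-1}(u,\tilde u)=(-A^{-1}(\tilde u+\hat Du),u)$, we have
\begin{equation}\label{shift}
\|\mc A_D^{-1}Y\|_{\mc H}\asymp\|Y\|_{\mc H_{-1}}\qquad(Y\in\mc H).
\end{equation}
The group commutes with $\mc A_D^{-1}$, so it extends to a $C_0$-group on $\mc H_{-1}$.

\begin{Lem}\label{spaces}
Up to equivalent norms, the pair $(\mc C,\mc Z)$ is $(\mc H,\Dom A\times V)$ in case {\rm(h-N)}, $(\mc H_{-1},\mc H)$ in case {\rm(c-D)}, and $(\mc H,\mc H_{-1})$ in case {\rm(m-m)}. In case {\rm(h-N)}, $\partial_x^2$ defines an isomorphism from $\Dom A\times V$ onto $\mc H_{-1}$ that commutes with $e^{t\mc A_D}$.
\end{Lem}

\begin{proof}
In the first assertion, only the transverse component of $V'$ needs an argument. Let $W=H^2_0$ in case (c-D) and $W=H^2_\#$ in case (m-m). The form $c$ pairs $z\in H^1_0$ with $\zeta\in W$ by $\int z\,\mc L\zeta$, where $\mc L=m-\alpha\partial_x^2$. As $\mc L:H^2\cap H^1_0\to L^2$ is an isomorphism, the dual of $W$ for this pairing is $L^2/(\mc LW)^\perp$. Any $g\in(\mc LW)^\perp$ satisfies $\mc Lg=0$, that is, $g\in\mathrm M_0$. For $g\in\mathrm M_0$ and $\zeta\in W$ we have $\int g\,\mc L\zeta=-\alpha g(L)\zeta'(L)$. Hence $(\mc LW)^\perp$ is $\mathrm M_0$ or $\mathrm M_\#$, respectively.

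In case (h-N), the spaces $\R^{n+2}\cos(k\pi x/L)$, $k\ge1$, are mutually orthogonal for $a$, $c$ and $d$, and their span is dense in $H$, $V$ and $\Dom A$. Each is therefore invariant under $A$ and $\hat D$. On the $k$th space, the norms of $V',H,V,\Dom A$ are comparable to $k^{-1},1,k,k^2$ times the $L^2$ norm, uniformly in $k$. There $\partial_x^2$ is the scalar $-(k\pi/L)^2$, and the second assertion follows.
\end{proof}

\section{Observability results and the proof of Theorem \ref{obs}}\label{s4}

\subsection{The multiplier estimate}
For $u\in V$ let $\Lambda u=xu'-(2x/L)u(L)$ and $z=Ju$. Integration by parts gives
\begin{equation}\label{Lam}
\int\Lambda u=-\int u,\qquad J\Lambda u=xz'-z-\frac{x^2}{L}z'(L).
\end{equation}
By the first identity, $\Lambda$ maps $V$ boundedly into $H$. For a regular function $u$ of $(x,t)$, define the following functions of $t$:
\begin{align*}
\mc E&=\tfrac12\big(a(u,u)+c(\dot u,\dot u)\big),&
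b&=\big(R\dot u(L)\cdot\dot u(L)+Su'(L)\cdot u'(L)\big)^{1/2},\\
X&=c(\dot u,\Lambda u),&
\ell&=\|u\|_{L^\infty}+\|\dot z\|_{L^2}.
\end{align*}
The lower-order quantity $\ell$ satisfies $\ell\le C\sqrt{\mc E}$.

\begin{Lem}\label{mult}
If $u$ is regular and $\ddot u+Au=F$, then
\begin{equation}\label{key}
\Big|\dot X+\mc E-\frac L2b^2\Big|\le C\,(b+\ell+\|F\|_H)\sqrt{\mc E},\qquad
|X|\le\frac\tau2\,\mc E+C\ell\sqrt{\mc E}.
\end{equation}
\end{Lem}

\begin{proof}
We have $\dot X=c(\dot u,\Lambda\dot u)-c(Au,\Lambda u)+c(F,\Lambda u)$. Since $\dot z$ vanishes at both ends, $\int\dot z(x\dot z'-\dot z)=-\frac32\int\dot z^2$. Thus
\[
c(\dot u,\Lambda\dot u)=\frac L2R\dot u(L)\cdot\dot u(L)-\frac12\int R\dot u\cdot\dot u-\frac{3m}2\int\dot z^2-\frac2Lc\big(\dot u,x\dot u(L)\big).
\]
Since $\Lambda u\in H$, we may apply \eqref{A}. Using $\int xu''=Lu'(L)-u(L)+u(0)$ and $Su'(L)\cdot u(L)=0$, we find
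\[
-c(Au,\Lambda u)=\frac L2Su'(L)\cdot u'(L)-\frac12\int Su'\cdot u'+\frac2LSu(L)\cdot\big(u(L)-u(0)\big)-\int Pu\cdot\Lambda u .
\]
Adding these gives
\begin{align*}
\dot X+\mc E-\frac L2b^2={}&\int Pu\cdot\Big(\frac u2-\Lambda u\Big)-m\int\dot z^2+\frac2LSu(L)\cdot\big(u(L)-u(0)\big)\\
&-\frac2Lc\big(\dot u,x\dot u(L)\big)+c(F,\Lambda u).
\end{align*}
The first three terms on the right are $O(\ell\sqrt{\mc E})$, the fourth is $O(b\sqrt{\mc E})$, and the last is $O(\|F\|_H\sqrt{\mc E})$. This proves the first estimate.

By \eqref{Lam}, $X=\int xR\dot u\cdot u'+O(\ell\sqrt{\mc E})$. The second estimate follows from
\[
xR_{jj}|\dot u_ju_j'|\le L\sqrt{R_{jj}/S_{jj}}\;\tfrac12\big(R_{jj}\dot u_j^2+S_{jj}(u_j')^2\big).\qedhere
\]
\end{proof}

Integrate the first estimate in \eqref{key} over $(0,T)$, and absorb $Cb\sqrt{\mc E}$ by Young's inequality. For every $T>0$ this gives
\begin{equation}\label{direct}
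\int_0^Tb^2\,dt\le C\sup_{[0,T]}\big(\mc E+\|F\|_H^2\big).
\end{equation}
For a regular solution of \eqref{hom} with initial data $Y$, put
\[
\Psi_DY=\big(R^{1/2}\dot u(L,\cdot),\,S^{1/2}u'(L,\cdot)\big),
\]
so that $|\Psi_DY|=b$. By \eqref{direct} with $F=-\hat D\dot u$, the map $\Psi_D$ extends to a bounded operator from $\mc H$ to $L^2(0,T)$ for every $T$. By density, $\Psi_De^{h\mc A_D}Y=(\Psi_DY)(\cdot+h)$ for $h\ge0$.

\subsection{Observability results for the undamped system}

\begin{Lem}\label{unique}
If $Au=\lambda u$ with $\lambda>0$, and $u(L)=u'(L)=0$, then $u=0$.
\end{Lem}

\begin{proof}
Let $\varphi=\Lambda u+u/2=xu'+u/2$. Then $\varphi\in H$ and $J\varphi=xz'-z/2$. For every symmetric matrix $\Sigma$ we have $\int\Sigma u\cdot\varphi=\frac12[x\Sigma u\cdot u]_0^L=0$. This applies to $P$ and to $R$. Moreover,
\[
-\int Su''\cdot\varphi=\int Su'\cdot u'-\tfrac12\big[xSu'\cdot u'+Su'\cdot u\big]_0^L=\int Su'\cdot u',\qquad
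\int z\,J\varphi=-\int z^2 .
\]
By \eqref{A}, the equation $c(Au,\varphi)=\lambda c(u,\varphi)$ therefore reads $\int Su'\cdot u'=-\lambda m\int z^2$. Hence $u'=0$, and $u=u(L)=0$.
\end{proof}

\begin{Lem}\label{undamped}
If $T>\tau$, then $\|Y\|_{\mc H}\le C\|\Psi_0Y\|_{L^2(0,T)}$ for all $Y\in\mc H$.
\end{Lem}

\begin{proof}
When $D=0$, the energy $\mc E=\frac12\|Y\|_{\mc H}^2$ is constant. Integrating \eqref{key} with $F=0$ gives
\[
(T-\tau)\,\mc E\le\frac L2\int_0^Tb^2\,dt+C\sqrt{\mc E}\,\Big(\ell(0)+\ell(T)+\int_0^T(b+\ell)\,dt\Big).
\]
By density this holds for all $Y\in\mc H$. The embedding $V\subset(L^\infty)^{n+2}$ and the map $J:H\to L^2$ are compact. So if $Y_k\rightharpoonup0$ in $\mc H$, the corresponding functions $\ell_k(t)$ are uniformly bounded and tend to $0$ for each $t$. By dominated convergence, for every $T>\tau$,
\begin{equation}\label{comp}
Y_k\rightharpoonup0\ \text{ and }\ \|\Psi_0Y_k\|_{L^2(0,T)}\to0\quad\Longrightarrow\quad\|Y_k\|_{\mc H}\to0 .
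\end{equation}

Let $\mc N_s=\{Y\in\mc H:\Psi_0Y=0\text{ on }(0,s)\}$. We claim that $\mc N_T=\{0\}$. For $s>\tau$, \eqref{comp} shows that $\mc N_s$ contains no infinite orthonormal sequence, so it has finite dimension. These spaces decrease as $s$ increases. Hence there are $\tau<s_1<s_2<T$ with $\mc N_{s_1}=\mc N_{s_2}=:\mc N$, and $\mc N\supset\mc N_T$.

For $0\le h\le s_2-s_1$ we have $e^{h\mc A_0}\mc N_{s_2}\subset\mc N_{s_1}$. Thus $\mc N$ is invariant under the semigroup. Being finite-dimensional, it lies in $\Dom\mc A_0$ and is invariant under $\mc A_0$. Suppose that $\mc N\ne\{0\}$. Since $\mc A_0$ is skew-adjoint and invertible, the complexification of $\mc N$ contains an eigenvector $(u,i\beta u)$ with $\beta\in\R\setminus\{0\}$ and $Au=\beta^2u$. Its output $e^{i\beta t}(i\beta R^{1/2}u(L),S^{1/2}u'(L))$ vanishes on $(0,s_1)$. Lemma \ref{unique}, applied to the real and imaginary parts of $u$, gives $u=0$. This contradiction proves the claim.

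If the lemma failed, there would be unit vectors $Y_k$ with $\Psi_0Y_k\to0$ in $L^2(0,T)$. A subsequence would converge weakly to an element of $\mc N_T=\{0\}$, contradicting \eqref{comp}.
\end{proof}

\subsection{Proof of the main observability result}
Define a space $\mc X$ and a trace $\gamma$ by
\[
\mc X=\mc H,\quad\gamma u=-u'(L)\quad\text{(c-D)};\qquad\quad
\mc X=\mc H_{-1},\quad\gamma u=u(L)\quad\text{(h-N), (m-m)}.
\]

\begin{Cor}\label{cor}
For a regular solution $u$ of \eqref{hom} with data $Y$, let $\Gamma_DY=\gamma u$. Then $\Gamma_D$ extends to a bounded operator from $\mc X$ to $L^2(0,T;\R^{n+2})$ for all $T$ and $D$. If $T>\tau$ and $\|D\|$ is small enough, then $\|\Gamma_DY\|_{L^2(0,T)}\asymp\|Y\|_{\mc X}$.
\end{Cor}

\begin{proof}
Let $\|D\|\le1$, and let $u$ and $\hat u$ be the damped and undamped solutions with the same data $Y\in\Dom A\times V$. Their difference is regular, has zero data, and solves the equation of Lemma \ref{mult} with $F=-\hat D\dot u$. On $[0,T]$ we have $\|F\|_H\le C\|D\|\,\|Y\|_{\mc H}$. By Duhamel's formula, the energy norm of the difference obeys the same bound. So \eqref{direct} yields
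\[
\|\Psi_DY-\Psi_0Y\|_{L^2(0,T)}\le C\|D\|\,\|Y\|_{\mc H}.
\]
With Lemma \ref{undamped}, this gives $\|\Psi_DY\|_{L^2(0,T)}\asymp\|Y\|_{\mc H}$ for $T>\tau$ and small $\|D\|$.

It remains to express $\Gamma_D$ through $\Psi_D$, for arbitrary $D$. In case (c-D), $\dot u(L)=0$, so $\Psi_DY=(0,-S^{1/2}\Gamma_DY)$. In the other two cases, the solution $\tilde u$ with data $\mc A_D^{-1}Y$ satisfies $\dot{\tilde u}=u$ and $\tilde u'(L)=0$. Hence $\Psi_D\mc A_D^{-1}Y=(R^{1/2}\Gamma_DY,0)$, and \eqref{shift} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obs}]
Recall that $u=(z',v)$ and $\|D\|\le C\|\tilde{\mathbf G}_E\|$. In cases (c-D) and (m-m), Lemma \ref{spaces} gives $\mc Z=\mc X$, and the theorem is Corollary \ref{cor}. In case (h-N), the same lemma shows that $u''$ is again a solution, and that the $\mc H_{-1}$ norm of its data is comparable to the $\mc Z$ norm of the data of $u$. Apply Corollary \ref{cor} to $u''=(z''',v'')$.
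\end{proof}

\section{Exact controllability results}\label{s5}

For $\mathbf U=(U,\tilde U)\in\mc C$ and $Y=(u,\tilde u)\in\mc X$, put
\[
\omega(\mathbf U,Y)=c(\tilde U+\hat DU,u)-c(U,\tilde u).
\]
By Lemma \ref{spaces}, one of $\mc C,\mc X$ is $V\times H$ and the other is $H\times V'$. The map $(U,\tilde U)\mapsto(U,\tilde U+\hat DU)$ is an automorphism of $\mc C$. Hence $\mathbf U\mapsto\omega(\mathbf U,\cdot)$ is an isomorphism from $\mc C$ onto $\mc X'$.

Write $\mathbb T_t=e^{t\mc A_{-D}}$ and $\Gamma=\Gamma_{-D}$. Let $U=(w',y)$ be a smooth solution of \eqref{main}--\eqref{bc}, and let $(u,\dot u)=\mathbb T_tY$ be a regular solution of the adjoint equation $\ddot u-\hat D\dot u+Au=0$. By \eqref{weak}, \eqref{A} and \eqref{bc},
\[
\frac d{dt}\,\omega\big((U,\dot U),(u,\dot u)\big)=\int(SU''\cdot u-Su''\cdot U)=\big[SU'\cdot u-SU\cdot u'\big]_0^L=Sf\cdot\gamma u .
\]
The integrated form of this identity is the transposition identity of \cite{OH}. In case (h-N) it is written there with adjoint solutions of the form $u''$, which by Lemma \ref{spaces} form the same class.

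\begin{Def}\label{def}
A function $\mathbf U\in C([0,T];\mc C)$ is a solution of \eqref{main}--\eqref{bc} with initial state $\mathbf U^0$ if
\begin{equation}\label{transp}
\omega(\mathbf U(t),\mathbb T_tY)=\omega(\mathbf U^0,Y)+\int_0^tSf(s)\cdot(\Gamma Y)(s)\,ds\qquad(Y\in\mc X,\ 0\le t\le T).
\end{equation}
\end{Def}

\begin{proof}[Proof of Proposition \ref{wp}]
Extend $f$ by zero to negative times and substitute $Z=\mathbb T_tY$. Then \eqref{transp} becomes
\[
\omega(\mathbf U(t),Z)=\omega(\mathbf U^0,\mathbb T_{-t}Z)+\int_{-T}^0Sf(t+s)\cdot(\Gamma Z)(s)\,ds\qquad(Z\in\mc X).
\]
Here $(\Gamma Z)(s)=(\Gamma\mathbb T_{-T}Z)(s+T)$ is the trace at negative times. By Corollary \ref{cor}, the right side is a linear functional of $Z$ with norm at most $C(\|\mathbf U^0\|_{\mc C}+\|f\|_{L^2(0,T)})$. It therefore defines a unique $\mathbf U(t)\in\mc C$, with a bound of the same form. This functional is norm-continuous in $t$, because the adjoint of a $C_0$-group on a Hilbert space is strongly continuous and translations are continuous in $L^2$.
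\end{proof}

\begin{proof}[Proof of Theorem \ref{control}]
Let $T>\tau$, let $\|\tilde{\mathbf G}_E\|$ be small, and let $\mathbf U^0,\mathbf U^1\in\mc C$. By Corollary \ref{cor} applied to $-D$, the operator $S\Gamma:\mc X\to L^2(0,T;\R^{n+2})$ is bounded below. Its adjoint therefore maps onto $\mc X'$, and there is $f\in L^2(0,T;\R^{n+2})$ such that
\[
\int_0^TSf\cdot\Gamma Y\,dt=\omega(\mathbf U^1,\mathbb T_TY)-\omega(\mathbf U^0,Y)\qquad(Y\in\mc X).
\]
For this control, \eqref{transp} gives $\omega(\mathbf U(T)-\mathbf U^1,\mathbb T_TY)=0$ for all $Y\in\mc X$. Since $\mathbb T_T$ is onto, $\mathbf U(T)=\mathbf U^1$.
\end{proof}

\end{document}
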